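# Locked Stripe Wave Phases of a Spin-Orbit Coupled Bose-Einstein Condensate in an Optical Lattice: Exact Ground States and Excitation Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Rashba spin-orbit coupled Bose gas on a square lattice with a Zeeman field, whose stripe wave phase has been reported to have zero sound velocity. When the two condensate momenta lock to $\pm(\pi/2,\pi/2)$, the stripe solves the mean-field equations exactly for all parameters. We obtain its Bogoliubov spectrum without band projection or expansion in the interaction, and find a necessary and sufficient condition for energetic stability. Wherever it holds, there is exactly one phonon, with nonzero sound velocity in every direction, and the sliding mode is gapped. We then prove that the locked stripe is the global mean-field ground state in an explicit parameter region, on lattices of any size. At zero field this region extends down to the optimal ratio $1+\sqrt2$ of spin-orbit coupling to hopping. For ratios between $1$ and $1+\sqrt2$, the ground state at strong interaction is a second exact stripe, aligned with a lattice axis.

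## I. INTRODUCTION

A Bose-Einstein condensate with spin-orbit coupling (SOC) can occupy two opposite momenta and form a stripe wave (SW) phase. In the continuum this phase has two gapless branches, since it breaks both phase and translation symmetry [1–3].

For Rashba SOC on a square lattice, Toniolo and Linder found the phonons of the plane wave phase [4]. Mæland, Janssønn, Rygh and Sudbø then studied the SW phase numerically at weak interaction [5]. They reported quadratic minima, hence zero sound velocity, and attributed this to the lattice.

A lattice can also lock a modulation to a commensurate period [6]. For one-dimensional SOC, commensurate stripes appear in Refs. [7,8], and the resulting gap in the sliding mode is studied in Refs. [9,10]. For Rashba SOC, Cole *et al.* found a checkerboard superfluid in the limit where all hopping flips the spin [11]. They explained it by noting that a frozen spin pattern acts as a magnetic flux, an idea we use below. In that limit the condensate is the known $\pi$-flux superfluid [12,13].

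In this paper we solve the locked SW phase with spin-conserving hopping and a Zeeman field present. It then no longer lies at the band minima and must be stabilized by interactions. We find its exact spectrum, stability boundary and sound velocity, and we prove that it is a ground state without restricting the competing states to an ansatz. To our knowledge, none of these has been obtained before for a stripe of this model with nonzero spin-conserving hopping. As in Ref. [5], we work in mean-field and Bogoliubov theory. We do not treat the incommensurate stripe found at weaker interaction.

## II. BOGOLIUBOV THEORY

### A. Mean-Field Theory

We take the Bose-Hubbard model of Ref. [5] on a periodic square lattice whose sides are multiples of four. Replacing the boson operators by a spinor field $\psi_{\mathbf r}$ gives

$$
\mathcal E[\psi]=\langle\psi,(h-\mu)\psi\rangle+\frac U2\sum_{\mathbf r}\left(n_{\mathbf r\uparrow}^2+n_{\mathbf r\downarrow}^2+2\alpha n_{\mathbf r\uparrow}n_{\mathbf r\downarrow}\right),\qquad
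h=-t(C_x+C_y)+\lambda S-\Omega\sigma_z. \tag{1}
$$

Here $n_{\mathbf r\sigma}=|\psi_{\mathbf r\sigma}|^2$ and $(C_x\psi)_{\mathbf r}=\psi_{\mathbf r+\hat x}+\psi_{\mathbf r-\hat x}$, and likewise for $C_y$. On plane waves $e^{i\mathbf k\cdot\mathbf r}$,

$$
S=\begin{pmatrix}0&s_{\mathbf k}\\ s_{\mathbf k}^*&0\end{pmatrix},\qquad s_{\mathbf k}=-2(\sin k_y+i\sin k_x).
$$

We assume $t,\lambda,U>0$ and $\alpha>1$. Time reversal allows us to take $\Omega\ge0$. A ground state is a global minimizer of $\mathcal E$. It also minimizes the energy at its own mean density $n$.

### B. Phases

A condensate at $\pm\mathbf k_0$ generally feeds the momenta $\pm3\mathbf k_0$ through the interaction. For $\mathbf Q=(\pi/2,\pi/2)$, however, $3\mathbf Q$ is equivalent to $-\mathbf Q$. We define the **locked SW phase** by

$$
\Psi_{\mathbf r}=\begin{pmatrix}A\cos\mathbf Q\cdot\mathbf r\\ e^{i\pi/4}B\sin\mathbf Q\cdot\mathbf r\end{pmatrix},\qquad A^2=n(1+p),\quad B^2=n(1-p). \tag{2}
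$$

Sites with $x+y$ even carry spin up and the others spin down, so the stripes run along $(1,-1)$. We abbreviate

$$
u=Un,\quad \Delta=(\alpha-1)u,\quad \Sigma=(\alpha+1)u,\quad g=2\sqrt2\lambda,\quad \rho=\sqrt{1-p^2},\quad G=g/\rho .
$$

Substitution shows that $C_x\Psi=C_y\Psi=0$, and that $S\Psi$ is $-2\sqrt2$ times $\Psi$ with $A$ and $B$ interchanged. Hence $\Psi$ is stationary precisely when

$$
UA^2-\Omega-\mu=gB/A,\qquad UB^2+\Omega-\mu=gA/B. \tag{3}
$$

Equivalently,

$$
\Omega=p\,(u+G),\qquad \mu=u-G. \tag{4}
$$

The function $p(u+G)$ increases from $0$ to $\infty$ on $0\le p<1$. The locked SW therefore exists, with a unique $p$, for all parameters.

### C. Diagonalization Method

Write the fluctuation as $\delta\psi_\uparrow=e^{i\mathbf Q\cdot\mathbf r}w_\uparrow$ and $\delta\psi_\downarrow=e^{-i\pi/4}e^{i\mathbf Q\cdot\mathbf r}w_\downarrow$. In this gauge the condensate amplitudes are the positive constants $A$ and $B$. Split $w$ into the occupied and empty components,

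$$
a=(w_\uparrow\text{ on even sites},\ w_\downarrow\text{ on odd sites}),\qquad b=(w_\uparrow\text{ on odd sites},\ w_\downarrow\text{ on even sites}).
$$

Their wave vector $\mathbf q$ is defined modulo $(\pi,\pi)$. Using Eq. (3), the second-order part of $\mathcal E$ is

$$
\sum_{\mathbf q}(a_{\mathbf q},b_{\mathbf q})^\dagger L_{\mathbf q}(a_{\mathbf q},b_{\mathbf q})+2U\sum_{\mathbf r}|\Psi_{\mathbf r}|^2(\operatorname{Re}a_{\mathbf r})^2,
$$

where

$$
L_{\mathbf q}=\begin{pmatrix}P_{\mathbf q}&\epsilon_{\mathbf q}\\ \epsilon_{\mathbf q}&P_{\mathbf q}+\Lambda\end{pmatrix},\qquad
P_{\mathbf q}=\begin{pmatrix}G(1-p)&\tilde s_{\mathbf q}\\ \tilde s^*_{\mathbf q}&G(1+p)\end{pmatrix},\qquad \Lambda=\Delta-p\Sigma\sigma_z, \tag{5}
$$

$$
\epsilon_{\mathbf q}=2t(\sin q_x+\sin q_y),\qquad \tilde s_{\mathbf q}=-\tfrac g2\left[\cos q_x+\cos q_y+i(\cos q_x-\cos q_y)\right].
$$

Let $D=u(1+p\sigma_z)$ and $\hat D=D\oplus0$. The excitation energies are the eigenvalues of $JM_{\mathbf q}$, with $J=\operatorname{diag}(1_4,-1_4)$ and

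$$
M_{\mathbf q}=\begin{pmatrix}L_{\mathbf q}+\hat D&\hat D\\ \hat D&L^*_{-\mathbf q}+\hat D\end{pmatrix}. \tag{6}
$$

This $8\times8$ problem is closed. In the $24\times24$ matrices of Ref. [5], by contrast, the modes $\mathbf k\pm2\mathbf k_0$ also belong to the matrices of other momenta. Those blocks are not independent, so their separate eigenvalues need not be excitation energies.

## III. LOCKED STRIPE WAVE PHASE

### A. Excitation Spectrum

Eliminating the $b$ components from $(M_{\mathbf q}-\omega J)(\mathbf X,\mathbf Y)=0$ leaves, for the $a$ components,

$$
[F(\omega)+D]X+DY=0,\qquad DX+[F(-\omega)^T+D]Y=0, \tag{7}
$$

with $F(\omega)=P_{\mathbf q}-\omega-\epsilon_{\mathbf q}^2(P_{\mathbf q}+\Lambda-\omega)^{-1}$. Up to the factor $\det D$, the characteristic equation is therefore

$$
\det(P_{\mathbf q}+\Lambda-\omega)\,\det(P_{\mathbf q}+\Lambda+\omega)\,\det\!\left[F(\omega)+F(-\omega)^T+F(\omega)D^{-1}F(-\omega)^T\right]=0. \tag{8}
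$$

Transposing the last matrix shows that the left side is even in $\omega$. The four branches are thus the roots of a quartic in $\omega^2$.

For $\Omega=0$ and $\mathbf q=(q,\pm q)$, all the $2\times2$ matrices commute with $\sigma_x$. Put $E_1=g(1-\cos q)$ or $g(1+\cos q)$, and $E_2=E_1+\Delta$. Then Eq. (8) factorizes into

$$
\omega^4-\omega^2\left[E_1(E_1+2u)+E_2^2+2\epsilon^2\right]+(E_1E_2-\epsilon^2)(E_1E_2-\epsilon^2+2uE_2)=0, \tag{9}
$$

where $\epsilon=4t\sin q$ across the stripes and $\epsilon=0$ along them.

Sliding the stripes, $\mathbf Q\cdot\mathbf r\to\mathbf Q\cdot\mathbf r+\text{const}$, is a uniform $b$ fluctuation. Its gap is the lower eigenvalue of $P_0+\Lambda$,

$$
\omega_{\rm slide}=G+\Delta-\sqrt{g^2+p^2(G+\Sigma)^2}.
$$

At zero field this is exactly $(\alpha-1)Un$.

### B. Stability

Let $\kappa=2t^2/\lambda^2$. The stability condition is

$$
\boxed{\,G(1-\kappa)+\Delta>\sqrt{g^2(1+\kappa)^2+p^2\left[G(1+\kappa)+\Sigma\right]^2}\,} \tag{10}
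$$

At $\Omega=0$ it reads

$$
(\alpha-1)Un>8\sqrt2\,t^2/\lambda. \tag{11}
$$

**Theorem 1.** *If Eq. (10) holds, then $M_{\mathbf q}>0$ for all $\mathbf q\ne0$, and $M_0\ge0$ has a one-dimensional kernel. If the opposite strict inequality holds, $M_{\mathbf q}$ has a negative eigenvalue at arbitrarily small $\mathbf q$.*

Thus, under Eq. (10), all excitation energies are real and there are no anomalous modes.

*Proof.* Define $R_{\mathbf q}=P_{\mathbf q}+\Lambda-\kappa\operatorname{adj}P_{\mathbf q}$, where $\operatorname{adj}$ is the adjugate. Equation (10) says that $R_0>0$. The diagonal of $R_{\mathbf q}$ is independent of $\mathbf q$, and its off-diagonal entry has modulus $(1+\kappa)|\tilde s_{\mathbf q}|\le(1+\kappa)g$. So $R_0>0$ implies $R_{\mathbf q}>0$, and hence $P_{\mathbf q}+\Lambda>0$, for all $\mathbf q$. Moreover,

$$
\det P_{\mathbf q}=4\lambda^2(\sin^2q_x+\sin^2q_y),\qquad \epsilon_{\mathbf q}^2\le\kappa\det P_{\mathbf q}, \tag{12}
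$$

with equality for $q_x=q_y$.

Where $\det P_{\mathbf q}>0$, the Schur complement in $L_{\mathbf q}$ satisfies

$$
P_{\mathbf q}+\Lambda-\epsilon_{\mathbf q}^2P_{\mathbf q}^{-1}\ge R_{\mathbf q}>0.
$$

Hence $L_{\mathbf q}>0$. The $\hat D$ terms in Eq. (6) form a nonnegative matrix, so $M_{\mathbf q}>0$.

The remaining points are $\mathbf q=0$ and $(\pi,0)$, where $\epsilon_{\mathbf q}=0$ and $L_{\mathbf q}\ge0$. A null vector of $M_{\mathbf q}$ must have $b=0$, $P_{\mathbf q}X=P_{\mathbf q}^*Y=0$ and $X+Y=0$. At $(\pi,0)$ the two kernels are spanned by $(A,iB)$ and $(A,-iB)$, so there is no such vector. At $\mathbf q=0$ there is exactly one, the global phase mode.

Conversely, suppose $R_0$ has a negative eigenvalue. For $\mathbf q=(q,q)$ with small $q\neq0$, the Schur complement equals $R_{\mathbf q}$. Hence $\mathbf X^\dagger L_{\mathbf q}\mathbf X<0$ for some $\mathbf X$. On this line $L^*_{-\mathbf q}=ZL_{\mathbf q}Z$ with $Z=\operatorname{diag}(1,1,-1,-1)$. The vector $(\mathbf X,-Z\mathbf X)$ is annihilated by the $\hat D$ terms and has energy $2\mathbf X^\dagger L_{\mathbf q}\mathbf X<0$. ∎

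### C. Sound Velocity

Assume Eq. (10), and let $z=(A,B)^T/\sqrt{2n}$, so that $P_0=2G(1-zz^T)$. Define $F_\pm=[F(\omega)\pm F(-\omega)^T]/2$. Taking the sum and difference of Eqs. (7) and eliminating $X+Y$ gives

$$
\left[F_+-F_-(F_++2D)^{-1}F_-\right](X-Y)=0 .
$$

We have $F_-=-\omega+O(|\mathbf q|^2)$. Up to third-order terms in $(\omega,\mathbf q)$, the bracket is therefore

$$
\operatorname{Re}P_{\mathbf q}-\epsilon_{\mathbf q}^2(P_0+\Lambda)^{-1}-\omega^2(P_0+2D)^{-1}.
$$

Since $z$ spans the kernel of $P_0$, the determinant vanishes to this order when the expectation value in $z$ does. Let $\theta$ be the angle between $\mathbf q$ and the stripe normal $(1,1)$. To leading order $z^T(\operatorname{Re}P_{\mathbf q})z=g\rho|\mathbf q|^2/4$ and $\epsilon_{\mathbf q}^2=8t^2|\mathbf q|^2\cos^2\theta$. The other two expectation values are

$$
\chi\equiv z^T(P_0+\Lambda)^{-1}z=\frac{2G+\Delta+p^2\Sigma}{2G(\Delta-p^2\Sigma)+\Delta^2-p^2\Sigma^2},\qquad
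z^T(P_0+2D)^{-1}z=\frac{G+u\rho^2}{2u\,[G(1+p^2)+u\rho^2]} .
$$

There is thus exactly one gapless branch, $\omega=c(\theta)|\mathbf q|+O(|\mathbf q|^2)$, with

$$
\boxed{\,c^2(\theta)=\frac{ug\rho}{2}\left(1+\frac{Gp^2}{G+u\rho^2}\right)\left(1-2\kappa G\chi\cos^2\theta\right)\,} \tag{13}
$$

Since $R_0=P_0+\Lambda-2\kappa Gzz^T$, the condition $R_0>0$ implies $2\kappa G\chi<1$. **The sound velocity is therefore nonzero in every direction throughout the stable region.**

At zero field,

$$
c^2(\theta)=\sqrt2\,\lambda Un-\frac{16t^2}{\alpha-1}\cos^2\theta. \tag{14}
$$

For $t\to0$ this reduces to the $\pi$-flux velocity of Ref. [13].

A quadratic minimum does occur, on the stability boundary. For $\Omega=0$ and $\mathbf q=(q,q)$,

$$
E_1E_2-\epsilon^2=E_1\left[(1+\kappa)E_1+\Delta-8\sqrt2\,t^2/\lambda\right].
$$

When Eq. (11) becomes an equality, Eq. (9) gives $\omega\simeq\sqrt{2u(1+\kappa)/\Delta}\;gq^2/2$ across the stripes. Along the stripes the dispersion remains linear.

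### D. Ground State

Stability does not exclude a distant state of lower energy, such as an incommensurate stripe or a skyrmion crystal. The next result does. Let

$$
\gamma=1+\sqrt2,\qquad \delta=\lambda-\gamma t,\qquad \beta=\min(1,\alpha-1).
$$

**Theorem 2.** *Let $\mu$ be given by Eq. (4), and suppose that*

$$
\delta>0,\qquad \Omega<\frac{\beta\delta}{100},\qquad \beta Un>3000\,\frac{t^2}{\delta}. \tag{15}
$$

*Then, for every lattice size, $\Psi$ minimizes $\mathcal E$ among all fields. Up to a global phase there are exactly four minimizers, obtained from $\Psi$ by lattice translations and rotations.*

The proof is in Appendices A–C.

The conditions (15) imply Eq. (10). Indeed, they still hold with $\alpha$ lowered by a small $\alpha'>0$, and there Theorems 1 and 2 give $R_0\ge0$. Restoring $\alpha$ adds the positive matrix $\alpha'u(1-p\sigma_z)$ to $R_0$. These ground states therefore have the nonzero sound velocity (13).

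At $\Omega=0$ the theorem is sharp in two respects:

- The ratio $1+\sqrt2$ cannot be lowered. For $\lambda<\gamma t$, the axial stripe of Sec. IV has lower energy at every $U$.
- For $\lambda\gg t$ and $\alpha\le2$, the sufficient condition $\Delta\gtrsim t^2/\lambda$ has the same order as the necessary condition (11). In particular, locking sets in at interactions far below the bandwidth when $\lambda/t$ is large.

The numerical constants are not optimized. For $\lambda=10t$ and $\Omega=0$, stability requires only $\Delta>1.14t$, whereas Eq. (15) requires $\beta Un\gtrsim400t$, where mean-field theory needs a large filling. In between we have proved only local stability.

## IV. AXIAL STRIPE WAVE PHASE

For $\Omega=0$, the field

$$
\Psi'_{\mathbf r}=\sqrt n\,\big(\cos(\pi x/2),\ \sin(\pi x/2)\big)^T \tag{16}
$$

obeys $h\Psi'=-(2t+2\lambda)\Psi'$. It is an exact stationary state with $\mu=u-2t-2\lambda$ and condensate momenta $\pm(\pi/2,0)$. Its interaction energy equals that of $\Psi$, and its kinetic energy is lower when $\lambda<\gamma t$. A period-two stripe has been discussed at weak interaction for anisotropic SOC [14]. Here it arises for isotropic SOC, away from the band minima.

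**Theorem 3.** *Let $\Omega=0$ and $t<\lambda<\gamma t$. There is a $u_0$, depending only on $t$ and $\lambda$, such that for $\beta Un>u_0$ the ground states are exactly $\Psi'$ and its symmetry images. For $\lambda<t$ the same holds for the uniform state $\sqrt n\,(1,0)^T$, with $\mu=u-4t$.*

The proof is in Appendix D. Theorems 2 and 3 determine the zero-field ground state at strong interaction for every $\lambda/t$ other than $1$ and $1+\sqrt2$.

The fluctuations about $\Psi'$ have the form (5)–(6), with even and odd columns as the two sublattices. Now $D=u$ and $\Lambda=\Delta$, and

$$
P_{\mathbf q}=2t(1-\cos q_y)+2\lambda(1-\sigma_x\cos q_x),\qquad \epsilon_{\mathbf q}=2t\sin q_x-2\lambda\sigma_y\sin q_y .
$$

The expansion of Sec. III C, with $z=(1,1)^T/\sqrt2$, gives $\omega^2\simeq2u\,z^T[P_{\mathbf q}-\epsilon_{\mathbf q}(P_0+\Delta)^{-1}\epsilon_{\mathbf q}]z$. Hence $\omega^2\simeq c_x^2q_x^2+c_y^2q_y^2$, where

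$$
c_x^2=2u\left(\lambda-\frac{4t^2}{\Delta}\right),\qquad c_y^2=2u\left(t-\frac{4\lambda^2}{\Delta+4\lambda}\right). \tag{17}
$$

Both are positive at strong interaction.

## V. CONCLUSION

The Rashba Bose gas on the square lattice has two exactly solvable stripe phases, and each is the mean-field ground state in a range of parameters. For the diagonal one we found the spectrum and stability boundary at arbitrary interaction and Zeeman field. The lattice gaps the sliding mode and leaves one phonon with nonzero velocity, so zero sound velocity is not a general property of lattice stripes. The exact location of the transition from the locked to the incommensurate stripe remains open.

## APPENDIX A: POLARIZED CONFIGURATIONS

For a field $\phi$ define

$$
\mathcal K[\phi]=\langle\phi,(S+2\sqrt2)\phi\rangle,\qquad \mathcal T[\phi]=\langle\phi,\tau(C_x+C_y)\phi\rangle ,
$$

where $\tau=\operatorname{diag}(\tau_\uparrow,\tau_\downarrow)$ and $0\le\tau_\sigma\le1$. The identity $C_x^2+C_y^2=(2\sqrt2-S)(2\sqrt2+S)$ gives

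$$
0\le\mathcal K[\phi]\le4\sqrt2\,\|\phi\|^2,\qquad \|C_x\phi\|^2+\|C_y\phi\|^2\le4\sqrt2\,\mathcal K[\phi]. \tag{A1}
$$

Call $\xi$ *polarized* if each $\xi_{\mathbf r}$ is $\zeta_{\mathbf r}|{\uparrow}\rangle$ or $\zeta_{\mathbf r}|{\downarrow}\rangle$ with $|\zeta_{\mathbf r}|=1$. Write $\nu_{\mathbf r}=+1$ or $-1$ accordingly. With bond directions $d\in\{1,i,-1,-i\}$,

$$
\langle\xi,S\xi\rangle=-2\operatorname{Re}\sum_{\mathbf r,d}d^*\,\xi^*_{\mathbf r\uparrow}\xi_{\mathbf r+d,\downarrow}.
$$

Define the angle $\vartheta$ of the bond $\mathbf r\to\mathbf r+d$ by $e^{i\vartheta}=f\,\zeta^*_{\mathbf r}\zeta_{\mathbf r+d}$. Here $f=1$ for parallel spins, $f=d^*$ for $\uparrow\to\downarrow$, and $f=-d$ for $\downarrow\to\uparrow$.

A bond contributes $-2J_b\cos\vartheta_b$ to the hopping energy, with $J_b=t$ for parallel spins and $J_b=\lambda$ otherwise. We assign half of this to each adjacent plaquette. The angles around a plaquette add up to a flux $\Phi$, the phase of the product of the four factors $f$.

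| Plaquette | Parallel bonds | $\Phi$ | Maximum of $\sum_bJ_b\cos\vartheta_b$ |
|---|---|---|---|
| uniform | 4 | $0$ | $4t$ |
| one spin reversed | 2 | $\pm\pi/2$ | $2\sqrt{t^2+\lambda^2+\sqrt2\,t\lambda}$ |
| axial | 2 | $0$ | $2t+2\lambda$ |
| checkerboard | 0 | $\pi$ | $2\sqrt2\lambda$ |

To obtain the last column, pair bonds of equal strength and use $\cos\vartheta_1+\cos\vartheta_2\le2|\cos\frac{\vartheta_1+\vartheta_2}2|$. Then apply

$$
J|\cos x|+J'|\cos(\Phi/2-x)|\le\max_\pm|J\pm J'e^{i\Phi/2}|.
$$

The entries remain upper bounds when $t$ is replaced by $\tau_\sigma t$. A checkerboard plaquette attains its maximum only if all four angles are $\pi/4$ or all are $-\pi/4$.

For $(t,\lambda)=(1,\gamma)$, every entry is at most $2\sqrt2\gamma$. Summing over plaquettes gives

$$
\mathcal T[\xi]\le\gamma\,\mathcal K[\xi]. \tag{A2}
$$

Let $N_\parallel$ be the number of parallel bonds. A plaquette with two parallel bonds contributes at least $2\sqrt2-2=2/\gamma$ to $\mathcal K[\xi]$, and one with four contributes $2\sqrt2$. Also, $\sum_{\mathbf r}\nu_{\mathbf r}=\frac14\sum_{\langle\mathbf r\mathbf r'\rangle}(\nu_{\mathbf r}+\nu_{\mathbf r'})$. Hence

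$$
N_\parallel\le\tfrac\gamma2\,\mathcal K[\xi],\qquad \Big|\sum_{\mathbf r}\nu_{\mathbf r}\Big|\le\tfrac12N_\parallel. \tag{A3}
$$

## APPENDIX B: BOUND ON THE SPIN-CONSERVING HOPPING

Given any $\phi$, let $\xi$ be a nearest polarized field. Put $\eta=\phi-\xi$, $\mathcal D=\|\eta\|^2$ and $\mathcal K=\mathcal K[\phi]$. By Eq. (A1) and the triangle inequality,

$$
\sqrt{\mathcal K[\xi]}\le\sqrt{\mathcal K}+(4\sqrt2)^{1/2}\sqrt{\mathcal D}. \tag{B1}
$$

We show that

$$
\mathcal T[\phi]\le\gamma\mathcal K+37\sqrt{\mathcal K\mathcal D}. \tag{B2}
$$

The absence of a term proportional to $\mathcal D$ is what produces the scale $t^2/\lambda$ in Theorem 2.

**Case $\mathcal D\le\mathcal K$.** Write

$$
\mathcal T[\phi]=\mathcal T[\xi]+2\operatorname{Re}\langle\eta,\tau(C_x+C_y)\phi\rangle-\mathcal T[\eta].
$$

We have $\|(C_x+C_y)\phi\|^2\le8\sqrt2\,\mathcal K$ and $|\mathcal T[\eta]|\le4\mathcal D$. With Eqs. (A2) and (B1),

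$$
\mathcal T[\phi]\le\gamma\mathcal K+18.3\sqrt{\mathcal K\mathcal D}+17.7\,\mathcal D.
$$

Since $\mathcal D\le\sqrt{\mathcal K\mathcal D}$, this implies Eq. (B2).

**Case $\mathcal K\le\mathcal D$.** We use a discrete form of the comparison between domain-wall energy and winding energy familiar from lock-in theory [6]. For $v,v'\in\mathbb C$ define

$$
I(v,v')=\frac{\operatorname{Re}(v^*v')}{|v||v'|}\int_0^{|v'|}\min(|v|,s)\,ds,
$$

with $I=0$ if $vv'=0$. This function has three properties:

1. $I(v,v')+I(v',v)=\operatorname{Re}(v^*v')$, since the two integrals add up to $|v||v'|$.
2. $I$ is odd in $v'$.
3. $|\nabla_{v'}I|\le m\equiv\min(|v|,|v'|)$. Indeed, if $\varphi$ is the angle between $v$ and $v'$, the radial and angular components of the gradient are bounded by $m|\cos\varphi|$ and $m|\sin\varphi|$.

Let $v_j$ be one spin component of $\phi$ along one row or column, and put $m_j=\min(|v_j|,|v_{j+1}|)$. The first two properties give

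$$
\sum_j\operatorname{Re}(v_j^*v_{j+1})=\sum_j\left[I(v_j,v_{j+1})-I(v_j,-v_{j-1})\right].
$$

On the segment from $-v_{j-1}$ to $v_{j+1}$, the modulus is largest at an endpoint. By the third property, the $j$th term is therefore bounded in modulus by $|v_{j+1}+v_{j-1}|\max(m_{j-1},m_j)$.

Now sum over rows, columns and spins, and let $\mathcal M$ be the total of all $m_j^2$. The Cauchy-Schwarz inequality and Eq. (A1) give

$$
|\mathcal T[\phi]|\le2\sqrt{4\sqrt2\,\mathcal K}\,\sqrt{2\mathcal M}\le6.73\sqrt{\mathcal K\mathcal M}.
$$

For the polarized field $\xi$, $\mathcal M$ equals $N_\parallel$. Passing from $\xi$ to $\phi$ changes each $m_j$ by at most the larger modulus of the corresponding component of $\eta$ at the two ends of the bond. Each site lies on four bonds, so Eqs. (A3) and (B1) give

$$
\sqrt{\mathcal M}\le\sqrt{N_\parallel}+2\sqrt{\mathcal D}\le1.1\sqrt{\mathcal K}+4.62\sqrt{\mathcal D}.
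$$

Thus $\mathcal T[\phi]\le7.41\,\mathcal K+31.1\sqrt{\mathcal K\mathcal D}$. Since $7.41<\gamma+5$ and $\mathcal K\le\sqrt{\mathcal K\mathcal D}$, Eq. (B2) follows.

## APPENDIX C: PROOF OF THEOREM 2

Set $\phi=(\psi_\uparrow/A,\psi_\downarrow/B)$, $\tau_\uparrow=1$ and $\tau_\downarrow=(1-p)/(1+p)$. At each site let $x\ge y$ denote the two values of $|\phi_{\mathbf r\sigma}|^2$. Then $\nu_{\mathbf r}$ labels the larger component, and $|\eta_{\mathbf r}|^2=(\sqrt x-1)^2+y$. Using Eq. (3) in Eq. (1) gives the identity

$$
\frac{\mathcal E[\psi]-\mathcal E[\Psi]}n=\rho\lambda\,\mathcal K-t(1+p)\,\mathcal T[\phi]+u\sum_{\mathbf r}(W_{\mathbf r}-p\nu_{\mathbf r}), \tag{C1}
$$

where

$$
W=\tfrac12(1+\nu p)^2(x-1)^2+\tfrac12(1-\nu p)^2(y^2-2y)+\alpha\rho^2xy .
$$

Equations (4) and (15) imply

$$
up\le\Omega<\frac{\delta}{100},\qquad p\le\frac{\Omega}{g}<\frac{\beta\delta}{282\lambda}<\frac{\beta}{282}. \tag{C2}
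$$

**On-site terms.** Let $V=\frac12(x+y-1)^2+xy$. We first show that

$$
|\eta_{\mathbf r}|^2\le6V. \tag{C3}
$$

For $x\ge2/3$,

$$
V=\tfrac12(x-1)^2+(2x-1)y+\tfrac12y^2\ge\tfrac13|\eta_{\mathbf r}|^2.
$$

For $x\le2/3$, put $s=x-y\in[0,2/3]$. Then $|\eta_{\mathbf r}|^2\le1-s$, and

$$
V-\frac{1-s}6=3\Big(y+\frac s2-\frac13\Big)^2+\frac s4\Big(\frac23-s\Big)\ge0 .
$$

This proves Eq. (C3).

Next, replace $\alpha$ by $1+\beta$, which can only lower $W$. At $p=0$ the result is $\frac12(x+y-1)^2+\beta xy\ge\beta V$. Restoring $p$ changes it by at most

$$
(2p+p^2)\left[\tfrac12(x-1)^2+\tfrac12y^2+y\right]+2p^2xy\le18pV .
$$

Here we used $(x-1)^2\le4V$, $y^2\le xy\le V$, $y\le6V$ and Eq. (C2). Hence

$$
\sum_{\mathbf r}W_{\mathbf r}\ge(\beta/6-3p)\,\mathcal D. \tag{C4}
$$

**Zeeman term.** Equations (A3) and (B1) give

$$
\sum_{\mathbf r}\nu_{\mathbf r}\le\tfrac\gamma4\,\mathcal K[\xi]\le1.21\,\mathcal K+6.83\,\mathcal D. \tag{C5}
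$$

**Combining the bounds.** By Eqs. (B2), (C4) and (C5), the right side of Eq. (C1) is at least

$$
\left[\rho\lambda-\gamma t(1+p)-1.21up\right]\mathcal K+u\left(\frac\beta6-9.83p\right)\mathcal D-37t(1+p)\sqrt{\mathcal K\mathcal D}.
$$

Using $\rho\ge1-p$, $\gamma t<\lambda$ and Eq. (C2), we obtain

$$
\frac{\mathcal E[\psi]-\mathcal E[\Psi]}n\ge0.98\,\delta\,\mathcal K+0.13\,\beta u\,\mathcal D-37.2\,t\sqrt{\mathcal K\mathcal D}.
$$

This form in $(\sqrt{\mathcal K},\sqrt{\mathcal D})$ is positive definite, because $\beta u\delta>3000t^2$ and $4\times0.98\times0.13\times3000>37.2^2$. Hence $\Psi$ is a minimizer, and every minimizer has $\mathcal K=\mathcal D=0$.

Such a field $\phi$ is polarized. By Appendix A, its spins form one of the two checkerboards, and each plaquette has all angles $\pi/4$ or all $-\pi/4$. Adjacent plaquettes traverse their common bond in opposite directions, so this sign alternates, leaving two choices. There are thus at most four minimizers up to a phase. Translating $\Psi$ by one site, and rotating it by $90^\circ$ together with the spin, produces all four. ∎

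## APPENDIX D: PROOF OF THEOREM 3

Let $e_0=-2t-2\lambda$ for $t<\lambda<\gamma t$, and $e_0=-4t$ for $\lambda<t$. Put $\hat h=h-e_0$ and $\phi=\psi/\sqrt n$, and let $\mathcal E_0$ be the value of $\mathcal E$ in the claimed ground state. Equations (1) and (C3) give

$$
(\mathcal E[\psi]-\mathcal E_0)/n\ge\langle\phi,\hat h\phi\rangle+\beta u\,\mathcal D/6 .
$$

By the table in Appendix A, $\mathcal X=\langle\xi,\hat h\xi\rangle$ is a sum of nonnegative plaquette terms $\mathcal X_\square$. A plaquette of the optimal type (axial or uniform, respectively) has $\mathcal X_\square=\sum_bJ_b(1-\cos\vartheta_b)$. For every other type, $\mathcal X_\square$ is at least a positive constant depending only on $t$ and $\lambda$.

We claim that

$$
|(\hat h\xi)_{\mathbf r}|^2\le C\sum_{\square\ni\mathbf r}\mathcal X_\square
$$

for a constant $C$ depending only on $t$ and $\lambda$. If one of the four plaquettes at $\mathbf r$ is not of the optimal type, this holds because the left side is bounded.

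Otherwise, since neighboring plaquettes share a bond, the $3\times3$ block around $\mathbf r$ has the spin pattern of a symmetry image $\Xi$ of the claimed state, normalized to unit density. This field obeys $\hat h\Xi=0$, and all its bond angles vanish. Choose its phase so that $\Xi_{\mathbf r}=\xi_{\mathbf r}$. At each neighbor $\mathbf r'$ we then have $|\xi_{\mathbf r'}-\Xi_{\mathbf r'}|^2=2(1-\cos\vartheta_{\mathbf r\mathbf r'})$. The claim follows from $\hat h\xi=\hat h(\xi-\Xi)$.

Summing over sites gives $\|\hat h\xi\|^2\le4C\mathcal X$. Therefore

$$
\langle\phi,\hat h\phi\rangle\ge\mathcal X-4\sqrt{C\mathcal X\mathcal D}-\|\hat h\|\mathcal D\ge\tfrac12\mathcal X-(8C+\|\hat h\|)\,\mathcal D,
$$

where $\|\hat h\|\le8(t+\lambda)$. For $\beta u>u_0=48(C+t+\lambda)$ we conclude that $\mathcal E\ge\mathcal E_0$, with equality only if $\mathcal X=\mathcal D=0$. In that case all plaquettes are of the optimal type and all angles vanish, which fixes the field up to a symmetry. ∎
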